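# COVERINGS OF RHOMBI AND EXACT LANDAU CONSTANTS FOR THIN CONVEX BODIES

Claude

*Autonomous unpublished manuscript*

**1.** Throughout, $U=\{z:|z|<1\}$, $w=u+iv$, and $S$ is the class of schlicht functions in $U$ with $f(0)=0$, $f'(0)=1$. For a compact convex set $K$ of positive diameter, put

$$\mathcal L(K)=\inf_f\ \sup\{\lambda: f(U)\text{ contains a translate of }\lambda K\},$$

where $f$ ranges over all functions regular in $U$ with $f'(0)=1$. The same infimum over $S$ is denoted by $\mathcal L_S(K)$. Neither number changes when $K$ is rotated.

For the unit disk these are Landau's constant and the schlicht Bloch constant [1], and both are unknown. The bound $\mathcal L\geqslant 1/2$ of Ahlfors [2] was recently raised to $0.51$ [3], while Rademacher's conjectured value is $0.5432\ldots$ [4]. For a segment of unit length, Hayman [5] asked whether the constant is $\pi/2$. Dubinin [6] showed that it is, giving the details for the class $S$. Sharp theorems on coverings of annuli and of real intervals were obtained in [7]. As far as I know, $\mathcal L(K)$ has not been determined for any $K$ with interior points.

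In this note we show that the segment in Hayman's problem can be widened to a rhombus of fixed shape with no loss in the constant. This solves Landau's problem for a family of convex bodies containing an open set of triangles. Let

$$K_\beta=\{w:\ |u|/\beta+|v|\leqslant \pi/4\}.$$

**THEOREM 1.** *There is an absolute constant $\beta\in(0,1)$ with the following property. If $f$ is regular in $U$, $f(0)=0$ and $f'(0)=1$, then $f(U)$ contains a translate of the closed rhombus $K_\beta$, unless*

$$f(z)=\frac12\ln\frac{1+z}{1-z}.$$

**COROLLARY.** *Let $f(z)=a_0+a_1z+\ldots$ be regular in $U$. If $f(U)$ contains no closed rhombus with vertical diagonal $l$ and horizontal diagonal $\beta l$, then $|a_1|\leqslant 2l/\pi$. Equality occurs only when $f$ maps $U$ conformally onto the strip $|\operatorname{Im}(w-a_0)|<l/2$.*

To see this, suppose that $|a_1|\geqslant 2l/\pi$ and apply Theorem 1 to $[f(z|a_1|/a_1)-a_0]/|a_1|$.

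**THEOREM 2.** *Let $K$ have diameter $d$, and let $\beta$ be as in Theorem 1.*

1. *If $K$ lies in a rhombus with diagonals $d$ and $\beta d$, then $\mathcal L(K)=\mathcal L_S(K)=\pi/(2d)$. In particular, this holds for every triangle with two angles not exceeding $\arctan\beta$.*

2. *If $K$ has only one supporting line at an endpoint of some diameter, then $\mathcal L(K)\leqslant\mathcal L_S(K)<\pi/(2d)$.*

Thus the corners are essential: no ellipse, however thin, can replace the rhombus.

Remark 1. The constant $\beta$ comes from a compactness argument, and no numerical value is obtained. For non-schlicht $f$ we do not claim that the rhombus is covered by a single sheet.

The proof does not use [6]. We integrate the square of the hyperbolic radius over a movable vertical segment and examine the position where the integral is largest. Maximizing an integral over a family of sets is the idea of Baernstein's star function [8], which Weitsman [9] applied to the hyperbolic metric. Integrating a square over cross sections goes back to Carleman. The additional device here is a small penalty at the ends of the segment, which keeps the boundary out of a whole rhombus around it.

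**2. Notation and Auxiliary Propositions.** For a nonempty closed set $E$, put $\Omega=\mathbb C\setminus E$ and $\delta(w)=\operatorname{dist}(w,E)$. Define the hyperbolic radius by

$$R(w)=\sup\{|f'(0)|:\ f:U\to\Omega \text{ regular},\ f(0)=w\},\qquad w\in\Omega .$$

On $E$ we set $R=0$ and, by convention, $\nabla R=0$. Clearly $\delta\leqslant R$. If $E$ has at least two points, the supremum is attained precisely by the universal covering maps of the component containing $w$. In this case $R$ is real analytic in $\Omega$ and satisfies $\Delta\ln R=-4/R^2$ there, that is,

$$\Delta (R^2)=4|\nabla R|^2-8. \tag{1}$$

For the strip $|v|<\pi/4$ we have $R=\varphi(v)$, where $\varphi(t)=\cos 2t$.

We write $E_n\to E$ if $\delta_n\to\delta$ locally uniformly. Any sequence of closed sets meeting a fixed disk has a convergent subsequence. The following fact is well known (cf. [10]).

<u>Proposition 1.</u> *Let $E_n\to E$. If $E$ is a single point, then $R_n\to\infty$ on $\Omega$. Otherwise $R$ is continuous in $\mathbb C$, $R_n\to R$ locally uniformly in $\mathbb C$, and $\nabla R_n\to\nabla R$ locally uniformly in $\Omega$.*

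<u>Proof.</u> Let $w_n\to w$. If $f:U\to\Omega$, $f(0)=w$ and $r<1$, then $f(rz)+w_n-w$ maps $U$ into $\Omega_n$ for large $n$. Hence $\liminf R_n(w_n)\geqslant R(w)$, which includes the first assertion.

If $E$ has at least two points, maps $f_n:U\to\Omega_n$ with $f_n(0)=w_n$ form a normal family by Montel's theorem. By Hurwitz's theorem, each limit is constant or omits $E$. Hence $\limsup R_n(w_n)\leqslant R(w)$. The gradients converge by interior estimates for the equation $\Delta\ln R=-4/R^2$.

**COROLLARY.** *For each $M$ there is a function $\omega_M(t)$, tending to zero with $t$, such that $R(0)\leqslant\omega_M(t)$ whenever $\delta(0)\leqslant t$ and $R\leqslant M$ on the segment $[0,i/3]$.*

Indeed, a limit of such sets as $t\to0$ contains the origin. It is not a single point, because $R_n(i/3)\leqslant M$. Therefore $R_n(0)\to0$.

<u>Proposition 2.</u> *Let $\Pi$ be a horizontal strip or half-plane. Suppose that on a nondegenerate vertical segment in $\Omega\cap\Pi$ the function $R$ coincides with the hyperbolic radius of $\Pi$, and $R_u=0$. Then $\Pi$ is the component of $\Omega$ containing the segment.*

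<u>Proof.</u> The two radii are real analytic solutions of (1) with the same Cauchy data, so they agree near the segment. The radius of $\Pi$ is the restriction of a trigonometric or linear function of $v$, and $R$ equals this function on the whole component. Since $R$ is positive in the component and vanishes on its boundary, the component is $\Pi$.

For $0<\beta<1$, let $\mathcal E_\beta$ be the family of closed sets meeting every translate of $K_\beta$. It is compact and invariant under translations. If $E\in\mathcal E_\beta$, then $\Omega$ contains no closed disk of radius $\pi/4$. Hence, by Ahlfors' bound,

$$\delta\leqslant\pi/4,\qquad R\leqslant\pi/2 .$$

From now on $E\in\mathcal E_\beta$. For $0\leqslant a\leqslant\pi/4$ and $0<\kappa\leqslant1/10$, put

$$I(w,a)=\int_{-a}^aR^2(w+it)\,dt,\qquad I_0(a)=\int_{-a}^a\varphi^2(t)\,dt,\qquad q(x)=\frac{x}{1+10x},$$

$$J(w,a)=I(w,a)-I_0(a)-\kappa\sum_\pm\big[q(\delta(w\pm ia))-\varphi(a)\big]_+^3 .$$

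When $w$ and $a$ are fixed, we write

$$w_\pm=w\pm ia,\qquad R_\pm=R(w_\pm),\qquad \delta_\pm=\delta(w_\pm),$$

and we choose points $e_\pm\in E$ with $|w_\pm-e_\pm|=\delta_\pm$. Integrals of $R^2$, $R_u^2$ and $|\nabla R|^2$ without limits are taken over $[w_-,w_+]$.

Replacing the two distances to $E$ in $J$ by the distances to $e_\pm$ gives a function $\tilde J\leqslant J$, with equality at $(w,a)$. Thus a local maximum of $J$ at $(w,a)$ is also one of $\tilde J$. The penalty term in $\tilde J$ is of class $C^2$.

We record two identities. Applying (1) to the strip gives

$$I_0''(a)=4\int_{-a}^a\varphi'^2dt-16a. \tag{2}$$

If $\rho(t)=R(w+it)$ is absolutely continuous with $\rho'\in L^2$, and $\psi=\rho-\varphi$, then integration by parts gives

$$\int_{-a}^a(\rho'^2-\varphi'^2)\,dt=4(I-I_0)+\int_{-a}^a(\psi'^2-4\psi^2)\,dt+2\varphi'(a)\big(\psi(a)+\psi(-a)\big). \tag{3}$$

Let $M_r$ denote the mean over the circle of radius $r$ centered at $w$.

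<u>Proposition 3.</u> *For all $w$ and $a$,*

$$\liminf_{r\to0}\frac4{r^2}\big(M_rI(\cdot,a)-I(w,a)\big)\geqslant4\int|\nabla R|^2-16a .$$

*If the right side is finite, then $R$ is absolutely continuous on $[w_-,w_+]$, with derivative $R_v$.*

<u>Proof.</u> The function $R^2+2|w|^2$ is subharmonic in $\Omega$ by (1). It satisfies the sub-mean inequality at points of $E$, since $R$ vanishes there. So it is subharmonic in $\mathbb C$, and $4r^{-2}(M_rR^2-R^2)\geqslant-8$ everywhere. In $\Omega$ this expression tends to $4|\nabla R|^2-8$, and Fatou's lemma gives the inequality. The last assertion follows by letting $\varepsilon\to0$ in the Lipschitz functions $(R-\varepsilon)_+$.

<u>Proposition 4.</u> *Suppose that $J$ has a nonnegative local maximum at $(w,a)$, where $0<a<\pi/4$. Then $J(w,a)=0$, and the horizontal strip of width $\pi/2$ whose middle line passes through $w$ is a component of $\Omega$.*

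<u>Proof.</u> Put $p_\pm=[q(\delta_\pm)-\varphi(a)]_+$ and $p=\max p_\pm$. Differentiating $\tilde J$ with respect to the height of one endpoint, with the other held fixed, we obtain

$$|R_\pm^2-\varphi^2(a)|\leqslant9\kappa p^2 .$$

If $p>0$, then for the sign at which $p_\pm=p$ we have $R_\pm\geqslant\varphi(a)+p$. This gives $p^2\leqslant9\kappa p^2$, which is impossible. Thus $p=0$ and $R_\pm=\varphi(a)$. Moreover, the penalty is $O(r^3)$ within distance $r$ of $(w,a)$.

For real $x$ and small real $y$,

$$I(w+x+iy,a)+I(w+x-iy,a)=I(w+x,a+y)+I(w+x,a-y).$$

Average this identity over $x^2+y^2=r^2$, and use the local maximum to bound the right side. We get

$$M_rI(\cdot,a)\leqslant I(w,a)+\frac{r^2}{4}I_0''(a)+O(r^3).$$

By Proposition 3 and (2), $\int|\nabla R|^2\leqslant\int_{-a}^a\varphi'^2dt$. Since $\psi(\pm a)=0$, identity (3) now yields

$$4J(w,a)+\int_{-a}^a(\psi'^2-4\psi^2)\,dt+\int R_u^2\leqslant0 .$$

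As $2a<\pi/2$, Wirtinger's inequality shows that the middle term is positive unless $\psi\equiv0$. Hence $J(w,a)=0$, $\psi\equiv0$, and $R_u=0$ on the segment. Proposition 2 completes the proof.

The next proposition is the main step.

<u>Proposition 5.</u> *There are absolute constants $\kappa$ and $\beta$ such that, for $E\in\mathcal E_\beta$, the function $J(\cdot,\pi/4)$ has no positive local maximum.*

<u>Proof.</u> Suppose that $w$ is a point of positive local maximum. We use $C$ for absolute constants, independent of $\kappa$ and $\beta$, and we take $\kappa$ small.

**a) Conditions at the maximum.** Since $\varphi(\pi/4)=0$, the penalty equals $\kappa\sum_\pm P(\delta_\pm)$, where $P=q^3$. Put $T(x)=P''(x)+P'(x)/x$. Then

$$P'(x)=\frac{3x^2}{(1+10x)^4}\leqslant3x^2,\qquad T(x)=\frac{P'(x)}{x}\Big(\frac4{1+10x}-1\Big)\leqslant9x .$$

The function $4/(1+10x)-1-8x\cot2x$ is convex on $[0,\pi/4]$ and is less than $-1/2$ at both ends. Therefore

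$$\frac14T(x)-2P'(x)\cot2x\leqslant-\frac{3x}{8(1+10x)^4},\qquad0<x\leqslant\frac\pi4. \tag{4}$$

Let $\nu_\pm=\operatorname{Im}(w_\pm-e_\pm)/\delta_\pm$, with $\nu_\pm=0$ if $\delta_\pm=0$. The equation $\tilde J_v=0$ reads

$$R_+^2-R_-^2=\kappa\sum_\pm P'(\delta_\pm)\nu_\pm . \tag{5}$$

Proposition 3, applied at the maximum of $\tilde J$, and the inequality $J>0$ give

$$\int|\nabla R|^2\leqslant\pi+\frac\kappa4\sum_\pm T(\delta_\pm),\qquad\int R^2>\frac\pi4 . \tag{6}$$

From (5) and $\delta\leqslant R$ we get $|R_+-R_-|\leqslant3\kappa(R_++R_-)$. In particular, $R_-\leqslant2R_+$.

The set $E$ meets $w+K_\beta$. After a reflection we may assume that it meets the lower half. So there is $h\in[0,\pi/4]$ such that the point $w_0=w_-+ih$ satisfies

$$\delta(w_0)\leqslant\beta h .$$

If $h=0$, then $R_-=0$, and hence $R_+=0$. Wirtinger's inequality then gives $\int|\nabla R|^2\geqslant4\int R^2$, which contradicts (6). Thus $h>0$.

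**b) Wirtinger's inequality with a remainder.** Cut the segment at $w_0$ and interchange the two pieces. That is, put

$$\rho(\tau)=\begin{cases}R(w_0+i\tau),&0\leqslant\tau<\pi/2-h,\\ R(w_0+i\tau-i\pi/2),&\pi/2-h<\tau\leqslant\pi/2 .\end{cases}$$

Then $\rho(0)=\rho(\pi/2)=R(w_0)$, and $\rho$ jumps from $R_+$ to $R_-$ at $\tau=\pi/2-h$. Set

$$\eta=\max\{R(w_0),\kappa^2h\},\qquad\sigma=h+\eta,\qquad k=\frac{\pi}{\pi/2+2\eta},$$

$$s(\tau)=\sin k(\tau+\eta),\qquad c(\tau)=s'(\tau)/s(\tau),\qquad\tau^*=\min\{\tau,\pi/2-\tau\}.$$

Here $2/3\leqslant k\leqslant2$ and $4-k^2\leqslant C\eta$. The function $s$ is symmetric about $\pi/4$, satisfies $s(\pi/4)=1$, and is comparable to $\tau^*+\eta$. For $\tau\leqslant\pi/4$ we have $0\leqslant c(\tau)\leqslant1/(\tau+\eta)$.

Let

$$D=\int_0^{\pi/2}(\rho'-c\rho)^2d\tau+\int R_u^2 ,$$

where $\rho'$ is taken on the two pieces separately. Integrating the identity $(\rho'-c\rho)^2=\rho'^2-k^2\rho^2-(c\rho^2)'$, we find

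$$D=\int|\nabla R|^2-k^2\int R^2+c(h)(R_+^2-R_-^2)+2c(0)R^2(w_0). \tag{7}$$

The last term is at most $2\eta$. Hence (5) and (6) give

$$0\leqslant D\leqslant C\eta+\kappa\sum_\pm\Big[\frac14T(\delta_\pm)+c(h)P'(\delta_\pm)\nu_\pm\Big]. \tag{8}$$

Put $A=\rho(\pi/4-0)\leqslant\pi/2$. Since $(\rho/s)'=(\rho'-c\rho)/s$, the Cauchy–Schwarz inequality gives

$$\Big|\frac{\rho(\tau)}{s(\tau)}-A\Big|\leqslant C\sqrt{\frac D{\tau^*+\eta}}+\frac{C\kappa R_+}\sigma . \tag{9}$$

The last term accounts for the jump, and it can be omitted for $\tau<\pi/2-h$.

**c) Choice of $\beta$.** By (9), $R_+\leqslant C(\sigma+\sqrt{\sigma D})$. Substituting this in (8), we obtain

$$D\leqslant C\eta+C\kappa(R_++R_+^2/\sigma)\leqslant C\eta+C\kappa(\sigma+D).$$

For small $\kappa$ it follows that

$$D\leqslant C(\eta+\kappa\sigma),\qquad R_\pm\leqslant C\sigma . \tag{10}$$

We have $\sigma/3\leqslant\pi/4$. So by (9) and (10), $R\leqslant M\sigma$ on $[w_0,w_0+i\sigma/3]$, with an absolute constant $M$. After rescaling by $\sigma$, the corollary to Proposition 1 gives $R(w_0)\leqslant\omega_M(\beta)\sigma$.

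Choose $\beta=\beta(\kappa)\in(0,1)$ so that $\omega_M(\beta)\leqslant\kappa^2/2$. Then $R(w_0)\leqslant\kappa^2(h+\eta)/2$, which forces $\eta=\kappa^2h$. Consequently,

$$\eta=\kappa^2h,\qquad D\leqslant C\kappa h,\qquad R_\pm\leqslant Ch. \tag{11}$$

**d) Choice of $\kappa$.** Suppose that positive local maxima exist for a sequence $\kappa\to0$, with $\beta=\beta(\kappa)$. We may assume that $h\to h_0\in[0,\pi/4]$.

By (6), (7) and (11), $\int R^2\to\pi/4$. By (9) and (11), $|\rho-As|\leqslant C\sqrt\kappa$ on $[0,\pi/2]$. Hence $A\to1$. Applying (9) again, we see that $\rho(\tau)/\sin2\tau\to1$ uniformly for $h/2\leqslant\tau\leqslant\pi/2-h/2$.

Consider the rescaled sets $(E-w_+)/h$ and $(E-w_-)/h$. By (11) they meet a fixed disk, so we may assume that both sequences converge. Let $t$ range over $(-1/2,0)$ for the first sequence and over $(0,1/2)$ for the second. In both cases the rescaled radius at the point $it$ satisfies

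$$\frac{R(w_\pm+iht)}h\ \longrightarrow\ \frac{\sin2h_0(1-t)}{h_0},$$

where the right side means $2(1-t)$ if $h_0=0$. This limit is the hyperbolic radius of

$$\Pi=\{1-\pi/(2h_0)<v<1\},$$

which is the half-plane $v<1$ if $h_0=0$. Furthermore, the integral of $R_u^2$ over the rescaled segment is at most $D/h$, which tends to zero.

By Proposition 1, each limit set has at least two points, and its radius satisfies the hypotheses of Proposition 2. So $\Pi$ is a component of the complement of each limit set.

The distance from the origin to $\partial\Pi$ is $1$, so $\delta_\pm/h\to1$. If $h_0<\pi/4$, the only nearest point is $i$, so $\nu_\pm\to-1$. If $h_0=\pi/4$, then $c(h)$ and $\cot2h$ both tend to zero. In either case,

$$\frac14T(\delta_\pm)+c(h)P'(\delta_\pm)\nu_\pm=\frac14T(h)-2P'(h)\cot2h+o(h).$$

Now divide (8) by $\kappa h$ and use (4) and (11). In the limit we obtain

$$0\leqslant-\frac3{4(1+10h_0)^4}.$$

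This contradiction proves the proposition.

**3. Proof of Theorem 1.** Fix $\kappa$ and $\beta$ as in Proposition 5.

By Proposition 1 and the compactness and translation invariance of $\mathcal E_\beta$, the supremum of $J$ over all $E$, $w$ and $a$ is attained. It cannot be positive: the case $a=0$ is excluded because $J(w,0)\leqslant0$, the case $0<a<\pi/4$ by Proposition 4, and the case $a=\pi/4$ by Proposition 5. Thus

$$J\leqslant0 . \tag{12}$$

Since $q<1/10$, the penalty vanishes for small $a$. Dividing (12) by $2a$ and letting $a\to0$, we find that $R\leqslant1$ for every $E\in\mathcal E_\beta$.

Now let $f$ be as in the theorem, and suppose that $\Omega=f(U)$ contains no translate of $K_\beta$. Then $E=\mathbb C\setminus\Omega$ belongs to $\mathcal E_\beta$, and $1=f'(0)\leqslant R(0)\leqslant1$. So $f$ is a universal covering map of $\Omega$. It remains to show that $\Omega$ is a horizontal strip of width $\pi/2$. The equality $R(0)=1$ will then place the origin on its middle line, and the normalization will determine $f$.

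Assume that $\Omega$ is not such a strip. By (12) and Proposition 4, $J(w,a)<0$ whenever $w\in\Omega$ and $0<a<\pi/4$. Take $r$ so small that $J=I-I_0$, and $J$ is smooth, near the cylinder

$$Q=\{|w|\leqslant r,\ 0\leqslant a\leqslant r/2\}.$$

Put $B(w,a)=a(r^2/2-|w|^2+a^2)$.

For small $\varepsilon\in(0,1)$ we have $J+\varepsilon B\leqslant0$ on $\partial Q$. Indeed, $B\leqslant0$ on the bottom and the lateral surface, and $J<0$ on the top. On the other hand, $R$ has a maximum at the origin, so $J(0,a)=O(a^3)$. Hence $J+\varepsilon B$ has a positive maximum at an interior point $(w,a)$ of $Q$. At this point the following estimates hold, with absolute implied constants.

The first-order conditions are

$$R_+^2+R_-^2-2\varphi^2(a)=-\varepsilon B_a,\qquad R_+^2-R_-^2=-\varepsilon B_v .$$

They give $\psi(\pm a)=O(\varepsilon r^2)$. Since $I_{vv}=I_{aa}$, the second-order conditions give

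$$I_{uu}+I_{vv}\leqslant I_0''-\varepsilon(B_{uu}+B_{aa})=I_0''-4\varepsilon a .$$

By (1) and (2), this means that

$$\int|\nabla R|^2\leqslant\int_{-a}^a\varphi'^2dt-\varepsilon a. \tag{13}$$

We now estimate the three terms on the right side of (3). First, $I-I_0>-\varepsilon B\geqslant-\varepsilon ar^2$. Second, $\psi^2(t)\leqslant2\psi^2(a)+4a\int\psi'^2$, so for $32a^2\leqslant1$ we have

$$\int_{-a}^a(\psi'^2-4\psi^2)\,dt\geqslant-16a\,\psi^2(a).$$

Third, $\varphi'(a)=O(a)$. Together these give

$$\int|\nabla R|^2\geqslant\int_{-a}^a\varphi'^2dt-C\varepsilon ar^2 .$$

For sufficiently small $r$ this contradicts (13). Theorem 1 is proved.

**4. Proof of Theorem 2.** After a similarity we may assume that $d=\pi/2$ and that the relevant diameter is vertical. The strip $|v|<\pi/4$ is the image of a function in $S$, so $\mathcal L(K)\leqslant\mathcal L_S(K)\leqslant1$.

In case 1, a rotation of $K$ lies in a translate of $K_\beta$. By Theorem 1, $f(U)$ contains a translate of $\lambda K_\beta$ for every $\lambda<1$, and this is also true for the exceptional function. Hence $\mathcal L(K)\geqslant1$.

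In case 2, let the supporting line be unique at the lower end of the diameter. For small $\varepsilon>0$, let $G_\varepsilon$ be the union of the strip $|v|<\pi/4$ with the open disks whose diameters are

$$[j\varepsilon,(j+1)\varepsilon]-i\pi/4,\qquad j\in\mathbb Z .$$

This domain is simply connected. Let $r_\varepsilon$ be its conformal radius at the origin. Let $g$ and $g_0$ be the Green functions of $G_\varepsilon$ and of the strip, with pole at the origin.

Consider the added disks whose centers satisfy $|u|\leqslant1$. At height $\varepsilon/4$ above such a center we have $g\geqslant g_0\geqslant c_1\varepsilon$. By Harnack's inequality, $g\geqslant c_2\varepsilon$ on the middle half of the corresponding diameter. The union of these middle halves has harmonic measure in the strip, at the origin, bounded below independently of $\varepsilon$. Therefore

$$\ln r_\varepsilon=(g-g_0)(0)\geqslant c_3\varepsilon ,$$

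where $c_1,c_2,c_3$ are positive absolute constants.

Now suppose that a translate of $\lambda K$, $\lambda\geqslant1$, lies in $G_\varepsilon$. It extends below the line $v=-\pi/4$ by some amount $t\leqslant\varepsilon/2$, and $\lambda\leqslant1+2t/\pi$. Its chord along this line avoids the points $j\varepsilon-i\pi/4$, so the chord is shorter than $\varepsilon$.

Because the supporting line is unique, the length of the horizontal chord of $K$ at height $x$ above its lowest point, divided by $x$, tends to infinity as $x\to0$. Hence $t=o(\varepsilon)$ and $\lambda\leqslant1+o(\varepsilon)$.

The domain $G_\varepsilon/r_\varepsilon$ is the image of a function in $S$. For small $\varepsilon$ we conclude that

$$\mathcal L_S(K)\leqslant\frac{1+o(\varepsilon)}{1+c_3\varepsilon}<1 .$$

Theorem 2 is proved.

**LITERATURE CITED**

1. E. Landau, "Über die Blochsche Konstante und zwei verwandte Weltkonstanten," Math. Z., **30**, 608–634 (1929).
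2. L. V. Ahlfors, "An extension of Schwarz's lemma," Trans. Amer. Math. Soc., **43**, 359–364 (1938).
3. F. Wikström, "A computer-assisted lower bound for Landau's constant," arXiv:2609.23236 (2026).
4. H. Rademacher, "On the Bloch–Landau constant," Amer. J. Math., **65**, 387–390 (1943).
5. W. K. Hayman, Multivalent Functions, Cambridge Univ. Press (1958).
6. V. N. Dubinin, "Coverings of vertical segments under a conformal mapping," Mat. Zametki, **28**, No. 1, 25–32 (1980); English transl., Math. Notes, **28**, 476–480 (1980).
7. A. Baernstein II, A. Eremenko, A. Fryntov, and A. Solynin, "Sharp estimates for hyperbolic metrics and covering theorems of Landau type," Ann. Acad. Sci. Fenn. Math., **30**, 113–133 (2005).
8. A. Baernstein II, "Integral means, univalent functions and circular symmetrization," Acta Math., **133**, 139–169 (1974).
9. A. Weitsman, "Symmetrization and the Poincaré metric," Ann. of Math., **124**, 159–169 (1986).
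10. D. A. Hejhal, "Universal covering maps for variable regions," Math. Z., **137**, 7–20 (1974).
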